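# Integrable discretizations of derivative nonlinear Schrödinger equations on Hermitian symmetric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every irreducible compact Hermitian symmetric space, including the two exceptional ones, we construct a three-point lattice version of the Kaup–Newell equation with a Lax pair. The Hermitian conjugation reduction holds at each site, and the conserved mass is positive. Gauge transformations give explicit lattice versions of the Gerdjikov–Ivanov and Kundu equations. We prove that every regular state of finite mass generates a global solution on a compactified phase space, and that the lattices converge with second order to smooth solutions of any size. We also find three compatible Poisson brackets for the underlying generalized Ablowitz–Ladik system, in particular for matrix-valued variables.

## 1. Introduction

The derivative nonlinear Schrödinger (DNLS) equations of Kaup and Newell [1], Chen, Lee and Liu [2] and Gerdjikov and Ivanov [3] belong to one family under Kundu's gauge transformation [4]. Fordy [5] attached a Kaup–Newell equation to each Hermitian symmetric space. Its unknown is a rectangular, symmetric or antisymmetric matrix, a vector associated with a quadric, or an element of an exceptional Jordan triple of dimension 16 or 27. The last two cannot be embedded in triples of matrices [6].

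Tsuchida [7] discretized the matrix DNLS equations by embedding them in a generalized Ablowitz–Ladik system. His reduction $r_n=\mathrm i\sigma q^\dagger_{n-1/2}$ identifies two otherwise uncoupled copies of the lattice (see [8]), and the resulting mass is indefinite. He found two Hamiltonian structures and left the existence of a third as an open problem.

The closest later result is also due to Tsuchida [9]. From a binary Bäcklund–Darboux matrix he obtained a three-point matrix Chen–Lee–Liu lattice with an on-site reduction, and a Hamiltonian structure in the scalar case. More recent discretizations [10] also use scalar or associative variables. Volterra- and Toda-type chains over Jordan triples appear in [11], and $O(n)$ and $Sp(2k)$ lattice NLS models in [12]. The scalar Ablowitz–Ladik hierarchy is now known to be tri-Hamiltonian [13], while a recursion operator and a nonlocal Hamiltonian operator are known for the matrix hierarchy [14]. A rigorous continuum limit is available for the Ablowitz–Ladik lattice [15].

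In this paper we discretize the DNLS family on all irreducible compact Hermitian symmetric spaces at once. For rectangular matrices, one member of our family is exactly the lattice of [9]. To our knowledge, the lattices for the exceptional spaces are new, the three brackets are new beyond the scalar case, and the global existence and convergence theorems are new even for the scalar lattice of [9].

Several tools are borrowed. Our spectral problem is a gauge transform of that of a lattice Heisenberg magnet [16], built from the simple factors used in [17]. The brackets are modelled on the $r$-matrix constructions of [18]. The convergence proof adapts the relative entropy method [19].

Section 2 extends the generalized Ablowitz–Ladik system to graded Lie algebras. Section 3 constructs the lattices (statements (A) and (B)), section 4 gives the tri-Hamiltonian structure (C), and section 5 proves global existence (D) and convergence (E). Section 6 contains concluding remarks.

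## 2. Preliminaries

### 2.1. DNLS equations on Hermitian symmetric spaces

Let $\mathfrak g=\mathfrak g_-\oplus\mathfrak g_0\oplus\mathfrak g_+$ be a complex simple Lie algebra graded by the eigenvalues $-1,0,1$ of $\operatorname{ad}E$. The components of $\xi\in\mathfrak g$ are $\xi_-,\xi_0,\xi_+$. We regard the adjoint group $G$ as a matrix group and write $g\cdot\xi=g\xi g^{-1}$. The symbol $\dagger$ denotes Hermitian conjugation for a compact real form, with $E^\dagger=E$.

Let $G_0$ be the centralizer of $E$ and $K$ its unitary part. Put
$$P=G_0\exp\mathfrak g_-,\qquad X=G/P,\qquad X'=G/(G_0\exp\mathfrak g_+),$$
with base points $o\in X$ and $o'\in X'$. Every irreducible compact Hermitian symmetric space is of the form $X$. We set $V=\mathfrak g_+$ and $d=\dim_{\mathbb C}V$.

For $u\in\mathfrak g_\pm$ and $v\in\mathfrak g_\mp$ define
$$Q(u)v=\tfrac12[[u,v],u],\qquad B(u,v)=1-\operatorname{ad}[u,v]+Q(u)Q(v),$$
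$$R(u,v)=B(u,v)^{-1}\bigl(u-Q(u)v\bigr).$$
For rectangular matrices, $E=\operatorname{diag}(I,O)$ modulo scalars, and
$$Q(u)v=uvu,\qquad B(u,v)p=(I-uv)p(I-vu),\qquad R(u,v)=u(I-vu)^{-1}.$$
In general $R(cu,v)=cR(u,cv)$ and $R(u,v)^\dagger=R(u^\dagger,v^\dagger)$. We need two standard facts [20].

**(a)** The maps $u\mapsto e^uo$ and $v\mapsto e^vo'$ identify $V$ and $\mathfrak g_-$ with dense open subsets of $X$ and $X'$. Pairs of the form $(go,go')$ are called *transversal*. They form an open set, which $S(go,go')=g\cdot E$ identifies with the closed orbit $\mathcal O=G\cdot E$. A pair in $V\times\mathfrak g_-$ is transversal if and only if $B(u,v)$ is invertible. Then
$$S(u,v)=-R(u,v)+S_0+R(v,u),\qquad S_0=E+[R(u,v),v]=E+[u,R(v,u)].\tag{2.1}$$
The vector field on $X$ generated by $S(u,v)$ takes at $p\in V$ the value
$$p-Q(p)v-B(p,v)R(u,v).\tag{2.2}$$

**(b)** Every $u\in V$ can be written as $u=\sum_js_je_j$ with $s_j\ge0$, where $(e_j,e_j^\dagger,H_j=[e_j,e_j^\dagger])$ are mutually commuting $\mathfrak{sl}_2$-triples. The element $E_\perp=E-\frac12\sum_jH_j$ commutes with all of them. The invariant form can be normalized by $(e_j,e_j^\dagger)=1$, so that $(E,H_j)=1$. We write $\langle u,p\rangle=(u,p^\dagger)$.

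Fordy's equation for $q(x,t)\in V$ is
$$q_t=\mathrm iq_{xx}+\bigl(Q(q)q^\dagger\bigr)_x.\tag{2.3}$$
Let $\varepsilon:\mathfrak g_0\to\mathfrak g_0$ be zero or the identity on each simple ideal, and multiplication by a real number on $\mathbb CE$. The other DNLS equations are those satisfied by
$$q^\varepsilon=\Gamma^{-1}\cdot q,\qquad \Gamma_x=\tfrac{\mathrm i}2\,\varepsilon[q,q^\dagger]\,\Gamma,\qquad\Gamma(-\infty,t)=1.\tag{2.4}$$
The choice $\varepsilon=1$ gives the Gerdjikov–Ivanov equation, and varying $\varepsilon$ on $\mathbb CE$ gives Kundu's family. For matrices, projection onto the first diagonal block gives the Chen–Lee–Liu equation.

### 2.2. Generalization of the Ablowitz–Ladik system

Take $g_n\in G$ and $S_n=S(u_n,v_n)\in\mathcal O$, and put $(\hat u_n,\hat v_n)=(g_nu_n,g_nv_n)$. Assuming transversality, define
$$T_n^+=S(u_n,\hat v_{n-1}),\qquad T_n^-=S(\hat u_{n-1},v_n),\qquad \check T_n^\pm=g_n^{-1}\cdot T^\pm_{n+1}.$$
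For constants $\alpha,\beta$ and arbitrary $N_n\in\mathfrak g$, we introduce the Lax pair
$$L_n=g_nz^{S_n},\qquad M_n=\alpha(z-1)T_n^++\beta(1-z^{-1})T_n^-+N_n.\tag{2.5}$$
The zero-curvature condition $L_{n,t}=M_{n+1}L_n-L_nM_n$ is equivalent to
$$\begin{aligned}g_{n,t}&=N_{n+1}g_n-g_nN_n,\\ S_{n,t}&=\bigl[N_n-\alpha(T_n^++\check T_n^+)+\beta(T_n^-+\check T_n^-),\,S_n\bigr].\end{aligned}\tag{2.6}$$

Indeed, $z=1$ gives the first equation. Since $S(o,v)=E+v$ and $S(u,o')=E-u$, the differences $\check T_n^+-S_n$ and $T_n^--S_n$ have degree $1$ for $\operatorname{ad}S_n$. Likewise $T_n^+-S_n$ and $\check T_n^--S_n$ have degree $-1$.

Write $S_{n,t}=[N_n+Z+Z',S_n]$ with $Z,Z'$ of degrees $1,-1$. If $S_t=[\xi,S]$, then $(z^S)_tz^{-S}=\xi-z^S\cdot\xi$. The remaining condition is therefore
$$\begin{aligned}(1-z)Z+(1-z^{-1})Z'={}&(z-1)\bigl[\alpha(\check T_n^+-S_n)-\beta(T_n^--S_n)\bigr]\\&+(1-z^{-1})\bigl[\beta(\check T_n^--S_n)-\alpha(T_n^+-S_n)\bigr],\end{aligned}$$
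which is the second equation.

The system (2.6) is covariant under $z$-independent gauge transformations, so we may choose the gauge $S_n=E$. Write
$$g_n=e^{b_n}k_ne^{a_n}=e^{a'_n}k'_ne^{b'_n},\qquad a_n,a_n'\in\mathfrak g_+,\quad b_n,b_n'\in\mathfrak g_-,\quad k_n,k_n'\in G_0.$$
Then (2.6) becomes
$$g_{n,t}=N_{n+1}g_n-g_nN_n,\qquad N_n=\alpha(a_n+b_{n-1})+\beta(a'_{n-1}+b'_n)+c_n,\tag{2.7}$$
with arbitrary $c_n\in\mathfrak g_0$. For block matrices this is the generalized Ablowitz–Ladik system of [7], with $a=\alpha$ and $b=\beta$.

## 3. Semi-discrete DNLS systems

In sections 3 and 5 we take $\alpha=-\beta=\mathrm i$.

### 3.1. Semi-discrete Kaup–Newell equation

For $u=\sum s_je_j$ put $\varphi_j=\arctan s_j^2$ and
$$\psi=\sum_j\varphi_jH_j,\qquad m=\sum_j\varphi_j,\qquad w=e^{\mathrm i\psi}\cdot u,\qquad q=u+w=2R(u,\mathrm iu^\dagger).\tag{3.1}$$
These are real analytic functions of $u$, because $\psi=\frac12\int_{-1}^1[R(u,\mathrm i\tau u^\dagger),u^\dagger]\,d\tau$ and $m=(E,\psi)$. The functions $q$ and $w$ are rational in $u,u^\dagger$. Define
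$$U_n=R(u_n,-\mathrm iw_{n-1}^\dagger),\qquad W_n=R(w_{n-1},\mathrm iu_n^\dagger).$$

**(A)** *The lattice*
$$u_{n,t}=\mathrm i\bigl[B(u_n,\mathrm iu_n^\dagger)U_{n+1}-2U_n+2W_n-B(u_n,-\mathrm iu_n^\dagger)W_n\bigr]\tag{3.2}$$
*has the Lax pair (2.5) with*
$$S_n=S(u_n,-\mathrm iu_n^\dagger),\qquad g_n=e^{-q_n},\qquad N_n=-F_n,\qquad F_n=2\mathrm i(U_n-W_n).$$
*It satisfies the conservation laws*
$$q_{n,t}=F_{n+1}-F_n,\qquad m_{n,t}=j_{n+1}-j_n,\qquad j_n=2\operatorname{Im}\langle W_n,u_n\rangle.\tag{3.3}$$
*The lattice and its Lax pair extend analytically to all configurations $u_n\in X$ for which every pair $(u_n,\hat v_{n-1})$ is transversal.*

We call such configurations *regular*. For scalars, $w=u(1+\mathrm i|u|^2)/(1-\mathrm i|u|^2)$, and the first conservation law reads
$$\Bigl(\frac{2u_n}{1-\mathrm i|u_n|^2}\Bigr)_t=F_{n+1}-F_n,\qquad F_n=\frac{2\mathrm iu_n}{1+\mathrm iw_{n-1}^*u_n}-\frac{2\mathrm iw_{n-1}}{1-\mathrm iu_n^*w_{n-1}}.$$

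*Proof.* **Choice of gauge.** In (2.6) take $g_n=e^{-q_n}$ with $q_n\in V$, and $N_n=-F_n$ with $F_n=-2\mathrm i(T_n^++T_n^-)_+$. The first equation of (2.6) becomes $q_{n,t}=F_{n+1}-F_n$.

By construction, $M_n(-1)$ lies in the Lie algebra of $P$. Hence the flow preserves the condition $L_n(-1)\in P$, which means $q_n=(-1)^{S_n}o$. We obtain a holomorphic three-point lattice for $S_n$ in an open subset of $\mathcal O$. It remains to show that it admits the reduction $v_n=-\mathrm iu_n^\dagger$, and to write it out.

**One site.** Suppose $v=-\mathrm iu^\dagger$. By (b), calculations at a single site reduce to $2\times2$ matrices modulo scalars, apart from the factor $z^{E_\perp}$. For $u=s=\sqrt{\tan\varphi}$,
$$S=\frac1{1+\mathrm is^2}\begin{pmatrix}1&-s\\-\mathrm is&\mathrm is^2\end{pmatrix},\qquad z^S=1+(z-1)S,\qquad(-1)^So=\frac{2s}{1-\mathrm is^2}.$$
This agrees with the $q$ of (3.1), and $|q|^2=2\sin2\varphi$. Multiplying by $e^{-q}$ gives
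$$\hat u=-w,\qquad\hat v=-\mathrm iw^\dagger,\qquad L(-1)\in(-1)^Ee^{2\mathrm i\psi}\exp\mathfrak g_-.\tag{3.4}$$

Now set $z=(1+\mathrm i\lambda^2)/(1-\mathrm i\lambda^2)$ and $\tilde L=\lambda^EL\lambda^{-E}$. Each $2\times2$ factor of $\tilde L$ equals
$$\frac1{1-\mathrm i\lambda^2}\begin{pmatrix}1+\mathrm i\lambda^2e^{2\mathrm i\varphi}&-\lambda q\\ \lambda q^*&1-\mathrm i\lambda^2e^{-2\mathrm i\varphi}\end{pmatrix}.\tag{3.5}$$
Thus $\tilde L$ is unitary for real $\lambda$.

The antiholomorphic automorphism $\theta(g)=\mathrm i^{-E}(g^\dagger)^{-1}\mathrm i^E$ exchanges $X$ and $X'$, and it extends $u\mapsto-\mathrm iu^\dagger$ to $X$. The formulae above show that $S$ and $q$ are bounded on $V$. Since $\mathcal O$ is closed, $S$, $q$ and $L$ extend analytically to $X$, and $u\mapsto S$ embeds $X$ in $\mathcal O$. Moreover, $\theta$ maps $(u_n,\hat v_{n-1})$ to $(v_n,\hat u_{n-1})$. Both $T_n^+$ and $T_n^-$ therefore exist on regular configurations.

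**The reduction.** Equations (2.1) and (3.4) give
$$T_n^+=-U_n+A_n-\mathrm iW_n^\dagger,\qquad T_n^-=W_n+A_n^\dagger-\mathrm iU_n^\dagger,\qquad A_n=E-\mathrm i[u_n,W_n^\dagger].$$
Hence $F_n=2\mathrm i(U_n-W_n)$. Using $z-1=\mathrm i\lambda^2(z+1)$, we find
$$\lambda^E\cdot M_n=Y_n-Y_n^\dagger,\qquad Y_n=\frac{2\mathrm i}{1-\mathrm i\lambda^2}\bigl(\mathrm i\lambda^2A_n-\lambda U_n+\lambda W_n^\dagger\bigr)$$
for real $\lambda$. So $\tilde L_n^{-1}\tilde L_{n,t}$ is anti-Hermitian at every reduced regular configuration, by continuity if some $u_n\notin V$.

Let $\mathcal W\subset T_{S_n}\mathcal O$ be the real subspace of variations for which $\tilde L^{-1}\delta\tilde L$ is anti-Hermitian for all real $\lambda\neq0$. The map $S\mapsto L$ is holomorphic, and it is an immersion because $S=zL^{-1}\partial_zL$. Consequently $\mathcal W\cap\mathrm i\mathcal W=0$, and $\dim_{\mathbb R}\mathcal W\le2d$. But $\mathcal W$ contains the tangent space of $X$, which has real dimension $2d$. The two spaces coincide, so the flow preserves the reduction.

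**The equation of motion.** The vector fields $T_n^+$ and $\check T_n^-$ vanish at $u_n$. Thus (2.6) gives
$$u_{n,t}=-F_n-\mathrm i\check T_n^+(u_n)-\mathrm iT_n^-(u_n).$$
By (2.2),
$$\begin{aligned}\check T_n^+(u_n)=T^+_{n+1}(-w_n)&=-w_n+\mathrm iQ(w_n)w_n^\dagger-B(w_n,\mathrm iw_n^\dagger)U_{n+1},\\ T_n^-(u_n)&=u_n+\mathrm iQ(u_n)u_n^\dagger+B(u_n,-\mathrm iu_n^\dagger)W_n.\end{aligned}$$
From (b) we have $w-\mathrm iQ(w)w^\dagger=u+\mathrm iQ(u)u^\dagger$ and $B(w,\mathrm iw^\dagger)=B(u,\mathrm iu^\dagger)$. This yields (3.2).

**The mass.** Project the zero-curvature condition at $z=-1$ from $P$ to $G_0$. By (3.4), the result is
$$(e^{2\mathrm i\psi_n})_t=C_{n+1}e^{2\mathrm i\psi_n}-e^{2\mathrm i\psi_n}C_n,\qquad C_n=2[W_n,u_n^\dagger]-2[u_n,W_n^\dagger].\tag{3.6}$$
Multiplying by $e^{-2\mathrm i\psi_n}$ and pairing with $E$ gives the second law in (3.3). ∎

### 3.2. Semi-discrete Gerdjikov–Ivanov and generalized DNLS equations

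The map $\varepsilon$ is a Lie algebra homomorphism that commutes with $\dagger$ and with the action of $K$. Equation (3.6) lifts to the universal cover of $K$, where $\varepsilon$ integrates to a group homomorphism. Hence, for a solution of (3.2) in $V$, the equations
$$\Gamma_{n+1}=e^{2\mathrm i\varepsilon\psi_n}\Gamma_n,\qquad\Gamma_{n,t}=(\varepsilon C_n)\Gamma_n,\qquad\Gamma_n\in K\tag{3.7}$$
are compatible.

**(B)** *The variable $u_n^\varepsilon=\Gamma_n^{-1}\cdot u_n$ satisfies the three-point lattice (superscripts omitted)*
$$u_{n,t}=\mathrm i\bigl[B(u_n,\mathrm iu_n^\dagger)(e^{2\mathrm i\varepsilon\psi_n}\cdot U_{n+1})-2U_n+2W_n-B(u_n,-\mathrm iu_n^\dagger)W_n\bigr]-[\varepsilon C_n,u_n],\tag{3.8}$$
*where $U_n,W_n,C_n$ are now formed with $w_n=e^{\mathrm i(1-2\varepsilon)\psi_n}\cdot u_n$. Its Lax pair is $e^{-2\mathrm i\varepsilon\psi_n}L(u_n)$ and $M_n-\varepsilon C_n$, with $M_n$ formed from the new $U_n,W_n$.*

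*Proof.* All functions in section 3.1 are $K$-equivariant. Moreover,
$$\Gamma_n^{-1}\Gamma_{n+1}=e^{2\mathrm i\varepsilon\psi(u_n^\varepsilon)},\qquad\Gamma_{n+1}^{-1}\cdot w_n=e^{\mathrm i(1-2\varepsilon)\psi(u^\varepsilon_n)}\cdot u_n^\varepsilon.$$
Applying $\Gamma_n^{-1}$ to (3.2) and to its Lax pair gives the statement. ∎

Unlike the generalized DNLS lattice of [7], (3.8) is explicit for every value of Kundu's parameter. Its $L$-matrix is ultra-local, also in the Gerdjikov–Ivanov case.

For matrices, let $\varepsilon$ be the projection onto the first block. Then $w_n=u_n$, and (3.8) simplifies to
$$\begin{aligned}\mathrm iu_{n,t}&+(u_{n+1}-u_n)(I+\mathrm iu_n^\dagger u_{n+1})^{-1}(I-\mathrm iu_n^\dagger u_n)\\&-(u_n-u_{n-1})(I-\mathrm iu_n^\dagger u_{n-1})^{-1}(I+\mathrm iu_n^\dagger u_n)=O.\end{aligned}$$
This is the Chen–Lee–Liu lattice of [9].

## 4. Tri-Hamiltonian structure

We consider (2.7) with period $n_0$. Its observables are the functions on $G^{n_0}$ that are invariant under $g_n\mapsto\gamma_{n+1}g_n\gamma_n^{-1}$ with $\gamma_n\in G_0$. Their evolution does not depend on $c_n$. Every periodic solution of (2.6), and in particular of (3.2), defines a trajectory of this system.

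Define $\nabla_nf,\nabla'_nf\in\mathfrak g$ by
$$(\nabla_nf,\xi)=\partial_\tau f(\ldots,e^{\tau\xi}g_{n-1},\ldots)\big|_{\tau=0},\qquad(\nabla'_nf,\xi)=\partial_\tau f(\ldots,g_ne^{\tau\xi},\ldots)\big|_{\tau=0}.$$
For an invariant function $f$,
$$\nabla_{n+1}f=g_n\cdot\nabla'_nf,\qquad(\nabla_nf)_0=(\nabla'_nf)_0.\tag{4.1}$$
We introduce three brackets, each of which preserves gauge invariance:
$$\begin{aligned}\{f,\chi\}_1&=\sum_n\bigl((\nabla_nf)_+,(\nabla'_n\chi)_-\bigr)-(f\leftrightarrow\chi),\\ \{f,\chi\}_2&=\tfrac12\sum_n\Bigl[\bigl((\nabla_nf)_+,(\nabla_n\chi)_-\bigr)+\bigl((\nabla'_nf)_+,(\nabla'_n\chi)_-\bigr)\Bigr]-(f\leftrightarrow\chi),\\ \{f,\chi\}_3&=\sum_n\bigl((\nabla'_nf)_+,(\nabla_n\chi)_-\bigr)-(f\leftrightarrow\chi).\end{aligned}$$

In the representation $\Lambda^d\mathfrak g$, the extreme eigenvalues $\pm d$ of $E$ are simple. Let $\Pi$ be the projector onto the top eigenline. Then $\operatorname{tr}(\xi\Pi)=\nu(E,\xi)$ for a constant $\nu>0$. In this representation we expand
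$$\log\operatorname{tr}(L_{n_0}\cdots L_1)=\begin{cases}n_0d\log z+\sum_{k\ge0}I_kz^{-k},&z\to\infty,\\-n_0d\log z+\sum_{k\ge0}J_kz^{k},&z\to0.\end{cases}$$
The leading coefficients of $L_n$ have rank one. As usual [21], this makes $I_k$ and $J_k$ sums of local densities for $k<n_0$. In particular,
$$I_0=\sum_n\log\det(k_n|_{\mathfrak g_+}),\qquad J_0=\sum_n\log\det(k'_n|_{\mathfrak g_-}).$$

**(C)** *Every linear combination of the three brackets is a Poisson bracket on invariant functions. The spectral invariants of $L_{n_0}\cdots L_1$ are in involution for all of them, and (2.7) takes the form*
$$\nu f_t=\{f,\beta J_0-\alpha I_2\}_1=\{f,\beta J_1-\alpha I_1\}_2=\{f,\beta J_2-\alpha I_0\}_3.\tag{4.2}$$

*Proof.* **Jacobi identity.** Consider commuting actions of copies of $G$, with gradients $D_i$, and the bracket $\sum_i(E,[D_if,D_i\chi])$. Each action contributes the Schouten square of the tensor $\operatorname{ad}E$. Evaluating it on homogeneous elements shows that the Jacobiator is, up to an overall constant,
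$$\sum_i\pm\,\Theta(D_if_1,D_if_2,D_if_3),\qquad\Theta(\xi,\eta,\zeta)=([\xi,\eta],\zeta)-([\xi_0,\eta_0],\zeta_0).$$
Left and right actions contribute with opposite signs.

The bracket $2\{\,,\}_2$ has this form, with gradients $\nabla_n$ and $\nabla'_n$. Its Jacobiator telescopes to zero by (4.1).

For $\kappa\ne0$, the actions $(g_{n-1},g_n)\mapsto(\gamma^{-1}g_{n-1},\,g_n\kappa^E\gamma\kappa^{-E})$ commute for different $n$. Their gradients are $D_n=\kappa^{-E}\cdot\nabla'_n-\nabla_n$, and
$$\sum_n(E,[D_nf,D_n\chi])=2\{f,\chi\}_2-\kappa\{f,\chi\}_1-\kappa^{-1}\{f,\chi\}_3.\tag{4.3}$$
By (4.1), $(D_nf)_0=0$, so each $\Theta$ vanishes and (4.3) is Poisson.

The Jacobiator of a general linear combination is a quadratic form in the three coefficients. It vanishes on the smooth conic traced by (4.3), and at the point $\{\,,\}_2$ outside that conic. It therefore vanishes identically.

**Recursion.** Let $\chi(z)$ be a class function of $L_{n_0}\cdots L_1$. Since $L_n=g_nz^E$, we have $\nabla'_n\chi=z^E\cdot\nabla_n\chi$. Substitution gives
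$$\begin{aligned}z\{f,\chi\}_1+z^{-1}\{f,\chi\}_3&=2\{f,\chi\}_2,\\ z\{f,\chi\}_1-z^{-1}\{f,\chi\}_3&=\sum_n\bigl[(\nabla_nf,\nabla_n\chi)-(\nabla'_nf,\nabla'_n\chi)\bigr]=0,\end{aligned}$$
where the second line uses (4.1). Hence
$$\{f,\chi(z)\}_3=z\{f,\chi(z)\}_2=z^2\{f,\chi(z)\}_1.\tag{4.4}$$
For two spectral invariants, (4.4) and antisymmetry give $(z-z')\{\chi(z),\chi'(z')\}_1=0$. This proves involution for all three brackets.

**The flow.** Differentiating $\log\operatorname{tr}(g_n\Pi)$ and its analogue for the bottom eigenline, we obtain
$$\nabla_nI_0=\nu(E+b_{n-1}),\qquad\nabla'_nI_0=\nu(E+a_n),$$
$$\nabla_nJ_0=-\nu(E-a'_{n-1}),\qquad\nabla'_nJ_0=-\nu(E-b'_n).$$
Equation (2.7) gives $f_t=\sum_n(\nabla_nf-\nabla'_nf,N_n)$. Thus $\nu f_t$ equals (4.3) with $\kappa=1$ and $\chi=\alpha I_0-\beta J_0$.

Expanding (4.4) shows that $I_0$ is a Casimir of brackets 1 and 2, and $J_0$ is a Casimir of brackets 2 and 3. Therefore
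$$\nu f_t=\beta\{f,J_0\}_1-\alpha\{f,I_0\}_3.$$
The expansion also gives
$$\{f,I_0\}_3=\{f,I_1\}_2=\{f,I_2\}_1,\qquad\{f,J_0\}_1=\{f,J_1\}_2=\{f,J_2\}_3,$$
and (4.2) follows. ∎

By (4.4), the three brackets are linearly independent whenever the flow is nontrivial.

The proof also applies to $G=GL(l_1+l_2)$ with $E=\operatorname{diag}(I,O)$, using $\Lambda^{l_1}$ for the $I_k$ and $\Lambda^{l_2}$ for the $J_k$. The matrix Ablowitz–Ladik lattice is the gauge in which $g_n$ has unit diagonal blocks. A generic periodic sequence can be brought to this gauge, where it becomes periodic up to a constant element of $G_0$. The DNLS lattices of [7] are embedded in (2.7) as well. Thus (C) solves the problem posed in [7] in gauge-invariant form, for matrices of any size.

## 5. Global solutions and continuum limit

### 5.1. Global solutions

By (3.4), $e^{2\mathrm i\nu m}$ is, up to a constant sign, the value of a character of $P$ on $L(-1)$. Since $X$ is simply connected, $m$ extends analytically to $X$. It is positive away from $o$, it equals $\|u\|^2+O(\|u\|^6)$ near $o$, and $m\ge\pi/2$ on $X\setminus V$.

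**(D)** *Every regular initial configuration in $X$, either periodic or with $\sum_nm_n<\infty$, generates a unique solution in the same class for all $t\in\mathbb R$. If the total mass is less than $\pi/2$, the solution remains in $V$.*

*Proof.* In the representation $\Lambda^d\mathfrak g$, let $\Pi_n=\lim_{z\to\infty}z^{-d}L_n(z)$. This operator has rank one and depends smoothly on $u_n\in X$. Its kernel is determined by $u_n$ and its image by $\hat v_n$. The number
$$\delta_n=\frac{\|\Pi_n\Pi_{n-1}\|}{\|\Pi_n\|\,\|\Pi_{n-1}\|}\in[0,1]$$
is positive exactly when $(u_n,\hat v_{n-1})$ is transversal.

Embed $X$ in $\mathfrak g$ by $S-E$. Finite mass then means square summability. The right-hand side of (2.6) vanishes at the vacuum and is smooth on each compact set $\delta_n,\delta_{n+1}\ge c>0$. Picard's theorem gives a unique local solution in $\ell^2$, with life span bounded below in terms of $\inf_n\delta_n$ alone. The total mass is conserved by (3.3).

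In the periodic case, the Lax pair shows that
$$\operatorname{Re}I_0=\log|\operatorname{tr}(\Pi_{n_0}\cdots\Pi_1)|=\sum_n\bigl(\log\delta_n+\log\|\Pi_n\|\bigr)\tag{5.1}$$
is conserved. The function $\log\|\Pi_n\|$ is smooth on $X$, even in $u_n$, and zero at $o$. Hence $\bigl|\log\|\Pi_n\|\bigr|\le Cm_n$. The function $-\log\delta_n$ is nonnegative and vanishes at the vacuum, so it vanishes there to second order.

The sum in (5.1) is therefore a smooth function on the regular $\ell^2$ configurations. Its derivative along the flow vanishes at finitely supported configurations, which can be placed in a long periodic lattice. By continuity it vanishes everywhere.

In both cases we conclude that
$$\sum_n\log\frac1{\delta_n(t)}\le-\operatorname{Re}I_0+C\sum_nm_n.$$
All terms on the left are nonnegative, and the right-hand side is constant. Thus $\inf_n\delta_n(t)$ stays away from zero, and the solution is global. The last assertion follows from $m\ge\pi/2$ on $X\setminus V$. ∎

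### 5.2. Continuum limit

Near $u=0$ the map $u\mapsto q$ has an analytic inverse, which we use to specify initial data. For (3.8) we take $\Gamma_n\to1$ as $n\to-\infty$. This is consistent with (3.7), since $\sum\|\psi_n\|<\infty$ and $C_n\to0$. The lattice counterpart of (2.4) is
$$q_n^\varepsilon=e^{-\mathrm i\varepsilon\psi(u_n^\varepsilon)}\cdot q(u_n^\varepsilon).$$
We write $\|y\|_h^2=h\sum_n\|y_n\|^2$.

**(E)** *Let $q\in C([0,t_0];H^4(\mathbb R;V))$ be a solution of (2.3), of any size. There are $h_0,C>0$ such that, for $0<h\le h_0$, the solution of (3.2) with $q_n(0)=h^{1/2}q(nh,0)$ stays in $V$ up to time $t_0/h^2$. Moreover,*
$$\sup_{0\le t\le t_0}\bigl\|h^{-1/2}q_n(t/h^2)-q(nh,t)\bigr\|_h\le Ch^2.$$
*The same estimate holds for $q_n^\varepsilon$ and $q^\varepsilon$.*

*Proof.* **Consistency.** For small fields, $F_n=\Phi(q_{n-1},q_n)$ with $\Phi$ odd and real analytic. Let $O_k$ denote terms of degree at least $k$. We have
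$$u=\tfrac12q-\tfrac{\mathrm i}8Q(q)q^\dagger+O_5,\qquad w=\tfrac12q+\tfrac{\mathrm i}8Q(q)q^\dagger+O_5,\qquad R(u,v)=u+Q(u)v+O_5.$$
It follows that
$$\Phi(p,q)=\mathrm i(q-p)+\Phi_3+\Phi_5+O_7,\qquad\Phi_3=\tfrac14\bigl(Q(p)+Q(q)\bigr)(p+q)^\dagger,$$
where $\Phi_5$ is homogeneous of degree 5. On the diagonal, (b) gives
$$\Phi(q,q)=\sum_j\frac{8s_j^3(1+\mathrm is_j^2)}{1+6s_j^4+s_j^8}\,e_j=Q(q)q^\dagger+O_7.$$
Hence $\Phi_5(q,q)=0$.

Put $y_n(t)=h^{-1/2}q_n(t/h^2)$, and let $\partial^\pm$ be the forward and backward difference quotients. Then
$$y_t=\mathcal X(y):=\mathrm i\partial^+\partial^-y+\partial^+\Phi^h(y_{n-1},y_n),\qquad\Phi^h=\Phi_3+h\Phi_5+h^2\Phi_7^h.$$
Here $\Phi_7^h$ vanishes at the origin, and its derivatives are bounded on bounded sets uniformly for small $h$.

Since $\Phi_3$ is symmetric and $\Phi_5$ vanishes on the diagonal,
$$\bigl\|\Phi^h\bigl(q(\cdot-\tfrac h2),q(\cdot+\tfrac h2)\bigr)-Q(q)q^\dagger\bigr\|_{H^1}\le Ch^2.$$
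A difference quotient is a cell average of a derivative, and averaging is bounded from $L^2$ to the norm $\|\cdot\|_h$. Taylor's formula with integral remainder now shows that $\bar y_n=q(nh,t)$ satisfies
$$\bar y_t=\mathcal X(\bar y)+\rho,\qquad\|\rho\|_h\le Ch^2.\tag{5.2}$$

**Stability.** Let $\eta(y)$ be $4m/h$ evaluated at $q=h^{1/2}y$. Since $m=\frac14\|q\|^2+O_6$, we have $\eta=\|y\|^2+O(h^2)$ in $C^2$ on bounded sets. Put $e=y-\bar y$ and
$$\mathcal E=h\sum_n\bigl[\eta(y_n)-\eta(\bar y_n)-\eta'(\bar y_n)e_n\bigr].$$
As long as $\sup_n\|e_n\|\le1$, the quantity $\mathcal E$ is comparable to $\|e\|_h^2$.

Mass conservation is the identity $\sum_n\eta'(y_n)\mathcal X_n(y)=0$. Differentiating it at $\bar y$ in the direction $e$ gives
$$\sum_n\eta''(\bar y_n)\bigl(\mathcal X_n(\bar y),e_n\bigr)=-\sum_n\eta'(\bar y_n)\bigl(\mathcal X'(\bar y)e\bigr)_n.$$
Combining these identities with (5.2), we find
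$$\mathcal E_t=-h\sum_n\eta''(\bar y_n)(\rho_n,e_n)-h\sum_n\eta'(\bar y_n)\bigl[\mathcal X(y)-\mathcal X(\bar y)-\mathcal X'(\bar y)e\bigr]_n.$$

The second difference cancels in the square bracket. What remains is $\partial^+r$, with $\|r_n\|\le C(\|e_{n-1}\|^2+\|e_n\|^2)$. Summation by parts moves the difference onto $\eta'(\bar y_n)$, whose difference quotient is bounded by $C\|q_x\|_{L^\infty}$. Therefore
$$\mathcal E_t\le C(\mathcal E+h^4),\qquad\mathcal E(0)=0.$$
Gronwall's inequality gives $\|e\|_h\le Ch^2$, and hence $\sup_n\|e_n\|\le Ch^{3/2}$. For small $h$, a continuity argument extends these bounds to $[0,t_0]$.

**The other gauges.** We have $q_n^\varepsilon=(e^{\mathrm i\varepsilon\psi_n}\Gamma_n)^{-1}\cdot q_n$ and
$$2\mathrm i\psi_n=\tfrac{\mathrm ih}2[y_n,y_n^\dagger]+O(h^3\|y_n\|^6).$$
The estimate just proved and the Cauchy–Schwarz inequality give
$$\sum_n\bigl\|2\mathrm i\psi_n-\tfrac{\mathrm ih}2[\bar y_n,\bar y_n^\dagger]\bigr\|\le Ch^2.$$
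Errors in a product of unitary matrices at most add. Up to $O(h^2)$, therefore, $\Gamma_n$ is the exponential midpoint approximation to the solution of (2.4) at $(n-\frac12)h$.

That approximation has error $O(h^2)$, because $[q,q^\dagger]\in W^{2,1}\cap W^{1,\infty}$. A further half step gives $\sup_n\|e^{\mathrm i\varepsilon\psi_n}\Gamma_n-\Gamma(nh)\|\le Ch^2$, which proves the last assertion. ∎

In the scalar case, $H^4$ solutions of (2.3) exist for all time [22]. Statement (E) then holds for all $H^4$ data on every bounded time interval.

## 6. Concluding remarks

We have obtained DNLS lattices for all irreducible compact Hermitian symmetric spaces from the single Lax pair (2.5). The decisive step is the gauge condition $L_n(-1)\in P$, which is imposed at a regular point of the unit circle. It makes the Lax matrix unitary under an on-site reduction and produces a positive mass. That mass yields both global existence and stability in the continuum limit.

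The three brackets are those of the unreduced system, and they act on gauge-invariant functions. They are local in $g_n$ but need not remain local after the gauge is fixed. We have not proved that the commuting integrals form a complete set. Convergence for $L^2$ data, as in [15], and time discretization are not treated here.
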